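# A short proof that prevalent continuous maps have large fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a non-atomic finite measure on a non-exploding compact metric space $K$. Balka, Darji and Elekes proved that for the prevalent $f\in C(K,\mathbb R^d)$, all fibers over an open set of full occupation measure have Hausdorff and packing dimension at least those of $\mu$. We give a short, elementary and self-contained proof. It works for every compact metric space, which answers a question of theirs. It also identifies the open set: the occupation measure has a continuous density, and the fibers are large wherever this density is positive.

## 1. Introduction

Let $K$ be a compact metric space, let $d\ge1$, and give $C(K,\mathbb R^d)$ the supremum norm. A subset of $C(K,\mathbb R^d)$ is *shy* if it lies in a Borel set $\mathcal E$ for which some Borel probability measure vanishes on every translate of $\mathcal E$. The complement of a shy set is *prevalent* [4, 10].

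We write $\dim_H$ for Hausdorff dimension and $\overline{\dim}_B$ for upper box dimension. Packing dimension is
$$\dim_P E=\inf\Big\{\sup_i\overline{\dim}_B S_i : E=\bigcup_{i\ge1}S_i\Big\}.$$
The empty set has dimension $-1$. A *continuous mass distribution* on $K$ is a Borel measure $\mu$ with $0<\mu(K)<\infty$ that vanishes on points. For $\ast\in\{H,P\}$ put
$$\dim_\ast\mu=\inf\{\dim_\ast B: B\subset K \text{ Borel},\ \mu(B)>0\}.$$
The *occupation measure* of $f$ is $\mu\circ f^{-1}$. The space $K$ is *non-exploding* if every closed ball of radius $r$ can be covered by $r^{-o(1)}$ closed balls of radius $r/2$, uniformly as $r\to0$.

### Known results

Dougherty [5] showed that the prevalent map from the Cantor set to $\mathbb R^d$ has uncountable fibers over a non-empty open set. Balka, Darji and Elekes proved the following much stronger result, which is the Main Theorem of [3].

**Theorem A** ([3, Theorem 4.14]). *Let $\mu$ be a continuous mass distribution on a non-exploding compact metric space $K$. For the prevalent $f\in C(K,\mathbb R^d)$ there is an open set $U_f\subset\mathbb R^d$ such that $\mu(f^{-1}(U_f))=\mu(K)$ and, for all $y\in U_f$,*
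$$\dim_H f^{-1}(y)\ge\dim_H\mu\qquad\text{and}\qquad\dim_P f^{-1}(y)\ge\dim_P\mu .$$

Their proof has three stages.

1. For Lebesgue measure on a compact subset of $\mathbb R$, they construct random Cantor sets inside the fibers by induction and compute their dimension. Separate absolute continuity and density point arguments show that $U_f$ has full measure. Measurability is handled by Solecki's theorem on co-analytic sets [14].
2. They pass to ultrametric spaces using the monotone orderings of [12].
3. They pass to non-exploding spaces using Zindulka's theorem on nearly ultrametric subsets [15].

They ask whether the non-exploding hypothesis can be omitted from Theorem A [3, Problem 9.3].

We know of no other proof of Theorem A. Balka [2] found a simpler proof of the related theorem of [3] on the Hausdorff dimension of graphs, but that argument does not treat fibers. For Lebesgue measure on an interval, Galeati and Gubinelli [7] showed that the prevalent continuous path has a smooth occupation density. Anttila, Bárány and Käenmäki [1] found the dimension of positively many level sets of prevalent Hölder functions on $[0,1]$.

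### What is new

**Theorem 1.** *Let $\mu$ be a continuous mass distribution on an arbitrary compact metric space $K$. For the prevalent $f\in C(K,\mathbb R^d)$, the measure $\mu\circ f^{-1}$ has a continuous density $\ell$, and for every $y$ with $\ell(y)>0$,*
$$\dim_H f^{-1}(y)\ge\dim_H\mu\qquad\text{and}\qquad\dim_P f^{-1}(y)\ge\dim_P\mu .$$

The set $U_f=\{\ell>0\}$ is open and has full occupation measure. So Theorem 1 contains Theorem A and shows that its non-exploding hypothesis can be omitted.

Our main point is the proof, which needs none of the three stages above. It constructs no Cantor sets and no measures on fibers, and it treats both dimensions at once. Beyond basic measure theory, it uses only Chebyshev's inequality, the Borel–Cantelli lemma and compactness.

Several ingredients have precedents. Shifting a map independently on many small pieces of the domain is a standard device [3, 5, 6]. The proof in [3] also uses Chebyshev's inequality to follow mass from one scale to the next. Summing independent small perturbations is the usual way to show that a countable union of shy sets is shy [4, 10]. The principle that a regular occupation density forces large level sets goes back to Berman; see [8].

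## 2. The proof in three lemmas

We normalize $\mu(K)=1$ and use the maximum norm on $\mathbb R^d$. Let $\mathcal D_n$ be the partition of $\mathbb R^d$ into half-open dyadic cubes of side $2^{-n}$. Two cubes of $\mathcal D_n$ are *adjacent* if their closures meet. For $f\in C(K,\mathbb R^d)$, a Borel set $F\subset K$ and $Q\in\mathcal D_n$, put
$$D_f(F,Q)=2^{dn}\,\mu\big(F\cap f^{-1}(Q)\big).$$

A *filtration* is an increasing sequence $\mathcal F_1\subset\mathcal F_2\subset\cdots$ of finite algebras of Borel subsets of $K$. We use two notions, both relative to a filtration.

- A map $f\in C(K,\mathbb R^d)$ is **flat** if for all sufficiently large $n$,
$$|D_f(F,Q)-D_f(F,Q')|\le n^{-2}\quad\text{for all }F\in\mathcal F_n\text{ and all adjacent }Q,Q'\in\mathcal D_n. \tag{1}$$
- A set $E\subset K$ is **thin** if there are open sets $G_n\in\mathcal F_n$ such that $\sum_n2^{dn}\mu(G_n)<\infty$ and every point of $E$ lies in $G_n$ for infinitely many $n$.

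**Lemma 2.** *For every filtration, the prevalent $f$ is flat.*

**Lemma 3.** *If $f$ is flat, then $\mu\circ f^{-1}$ has a continuous density $\ell$, and $f^{-1}(y)$ is not thin whenever $\ell(y)>0$.*

**Lemma 4.** *There is a filtration for which every $E\subset K$ with $\dim_HE<\dim_H\mu$ or $\dim_PE<\dim_P\mu$ is thin.*

Theorem 1 follows by applying Lemmas 2 and 3 to the filtration of Lemma 4.

## 3. Proof of Lemma 2: prevalent maps are flat

Let $\mathcal E_n$ be the set of maps $f$ for which (1) fails at level $n$. Since $(f,x)\mapsto f(x)$ is continuous, Fubini's theorem shows that each function $f\mapsto D_f(F,Q)$ is Borel. Hence $\mathcal E_n$ is Borel, and so is the set $\mathcal E=\limsup_n\mathcal E_n$ of non-flat maps.

For every $n\ge n_0$, where $n_0$ depends only on $d$, we will construct a random $W_n\in C(K,\mathbb R^d)$ such that
$$\|W_n\|\le n^{-2}\qquad\text{and}\qquad\mathbb P(g+W_n\in\mathcal E_n)\le2^{-n}\quad\text{for every }g\in C(K,\mathbb R^d). \tag{2}$$

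This suffices. Take the $W_n$ independent and let $W=\sum_{n\ge n_0}W_n$, which converges uniformly. Conditioning on $W-W_n$ and applying (2) gives $\mathbb P(g+W\in\mathcal E_n)\le2^{-n}$ for every $g$. By the Borel–Cantelli lemma, $\mathbb P(g+W\in\mathcal E)=0$. So the law of $W$ vanishes on every translate of $\mathcal E$.

**Construction of $W_n$.** Put
$$\delta=\tfrac15\,n^{-2}2^{-dn},\qquad\eta=\frac{2^{-n}\delta^2}{\#\mathcal F_n}\le\delta .$$
Let $\xi$ be a random vector in $[-n^{-2},n^{-2}]^d$ with density $z\mapsto n^{2d}\prod_{j=1}^d(1-n^2|z_j|)_+$. This density is Lipschitz on $\mathbb R^d$ with constant $dn^{2d+2}$. Adjacent cubes $Q,Q'\in\mathcal D_n$ differ by a translation of norm at most $2^{-n}$. Therefore, if $n_0$ is large enough and $n\ge n_0$,
$$|\mathbb P(z+\xi\in Q)-\mathbb P(z+\xi\in Q')|\le dn^{2d+2}\,2^{-n}\,2^{-dn}\le\delta\qquad\text{for all }z\in\mathbb R^d. \tag{3}$$

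Since $\mu$ vanishes on points, every point has an open neighbourhood of measure at most $\eta$. By compactness, $K$ has a finite Borel partition into sets of measure at most $\eta$. Inner regularity then gives disjoint compact sets $K_1,\dots,K_m$ with
$$\mu(K_i)\le\eta\qquad\text{and}\qquad\mu\Big(K\setminus\bigcup_iK_i\Big)\le\eta .$$
Choose continuous functions $\varphi_i\colon K\to[0,1]$ with disjoint supports and $\varphi_i=1$ on $K_i$. Let $\xi_1,\dots,\xi_m$ be independent copies of $\xi$, and set
$$W_n=\sum_{i=1}^m\varphi_i\,\xi_i .$$
Then $\|W_n\|\le n^{-2}$.

**The probability estimate.** Fix $g\in C(K,\mathbb R^d)$ and $F\in\mathcal F_n$, and write $f=g+W_n$. For $Q\in\mathcal D_n$ let
$$X_{i,Q}=\mu\{x\in F\cap K_i: g(x)+\xi_i\in Q\},\qquad X_Q=\sum_{i=1}^mX_{i,Q}.$$
Since $f=g+\xi_i$ on $K_i$, we have
$$|\mu(F\cap f^{-1}(Q))-X_Q|\le\eta\le\delta. \tag{4}$$
Integrating (3), with $z=g(x)$, over $x\in F\cap\bigcup_iK_i$ gives
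$$|\mathbb EX_Q-\mathbb EX_{Q'}|\le\delta\qquad\text{for adjacent }Q,Q'. \tag{5}$$
For each $Q$ the variables $X_{1,Q},\dots,X_{m,Q}$ are independent and non-negative. For each $i$ we have $\sum_QX_{i,Q}\le\mu(K_i)$. Hence
$$\sum_Q\operatorname{Var}X_Q\le\sum_i\mathbb E\sum_QX_{i,Q}^2\le\sum_i\mu(K_i)^2\le\eta .$$
By Chebyshev's inequality, outside an event of probability at most $\eta/\delta^2=2^{-n}/\#\mathcal F_n$,
$$|X_Q-\mathbb EX_Q|\le\delta\qquad\text{for all }Q\in\mathcal D_n. \tag{6}$$
Together, (4), (5) and (6) give
$$|D_f(F,Q)-D_f(F,Q')|\le2^{dn}\cdot5\delta=n^{-2}$$
for all adjacent $Q,Q'$. A union bound over $F\in\mathcal F_n$ proves (2). ∎

## 4. Proof of Lemma 3: fibers of flat maps are not thin

Write $\ell_n(F,y)=D_f(F,Q)$, where $Q$ is the cube of $\mathcal D_n$ containing $y$. The value of $D_f(F,\cdot)$ on a dyadic cube is the average of its values on the $2^d$ children, and these children are pairwise adjacent. So for all large $n$, (1) gives
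$$|\ell_n(F,y)-\ell_{n-1}(F,y)|\le n^{-2}\qquad\text{for all }F\in\mathcal F_n,\ y\in\mathbb R^d. \tag{7}$$

**The density.** By (7), the functions $\ell_n(K,\cdot)$ converge uniformly to a function $\ell$. Points $y,y'$ with $|y-y'|\le2^{-n}$ lie in adjacent cubes of $\mathcal D_n$. For large $n$, (1) and (7) therefore give
$$|\ell(y)-\ell(y')|\le n^{-2}+2\sum_{j>n}j^{-2},$$
so $\ell$ is continuous. For each dyadic cube $Q$ we have $\int_Q\ell_n(K,y)\,dy=\mu(f^{-1}(Q))$ for all large $n$. Hence $\int_Q\ell(y)\,dy=\mu(f^{-1}(Q))$, and $\ell$ is a density of $\mu\circ f^{-1}$.

**The fibers.** Suppose $\ell(y)>0$, and let $G_n\in\mathcal F_n$ be open sets with $\sum_n2^{dn}\mu(G_n)<\infty$. We must find a point of $f^{-1}(y)$ that lies in $G_n$ for only finitely many $n$.

Choose $N$ so large that (7) holds for all $n>N$ and
$$\ell_N(K,y)>\sum_{n>N}\big(n^{-2}+2^{dn}\mu(G_n)\big). \tag{8}$$
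This is possible because the left side tends to $\ell(y)$ and the right side tends to $0$. Put $F_N=K$ and $F_n=F_{n-1}\setminus G_n$ for $n>N$. These sets are compact and decreasing, and $F_{n-1}\in\mathcal F_n$. By (7),
$$\ell_n(F_n,y)\ \ge\ \ell_n(F_{n-1},y)-2^{dn}\mu(G_n)\ \ge\ \ell_{n-1}(F_{n-1},y)-n^{-2}-2^{dn}\mu(G_n).$$
Iterating and using (8), we get $\ell_n(F_n,y)>0$ for all $n\ge N$. In particular, there are points $x_n\in F_n$ with $|f(x_n)-y|\le2^{-n}$. Any subsequential limit $x$ of $(x_n)$ satisfies $f(x)=y$ and lies in every $F_n$. Thus $x\notin G_n$ for all $n>N$. ∎

## 5. Proof of Lemma 4: sets of small dimension are thin

For each $k\ge1$, cover $K$ by finitely many open balls of radius $2^{-k}$. Let $\mathcal B_k$ consist of the concentric open balls of radius $2\cdot2^{-k}$. Every set of diameter at most $2^{-k}$ lies in a member of $\mathcal B_k$.

For a sequence of sets $E_k$, write
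$$\operatorname{Lim}_HE_k=\limsup_kE_k,\qquad\operatorname{Lim}_PE_k=\liminf_kE_k .$$
We use the following standard restatement of the definitions of the two dimensions. Let $\ast\in\{H,P\}$ and $s>0$.

**(a)** *If each $E_k$ can be covered by at most $2^{sk}$ balls of radius $6\cdot2^{-k}$, then $\dim_\ast\operatorname{Lim}_\ast E_k\le s$.*

For $\ast=H$, this holds because $\sum_{k\ge N}2^{sk}(12\cdot2^{-k})^u\to0$ as $N\to\infty$ for every $u>s$. For $\ast=P$, it holds because each $\bigcap_{k\ge N}E_k$ has upper box dimension at most $s$.

**(b)** *If $\dim_\ast E<s$, then $E\subset\operatorname{Lim}_\ast E_k$, where each $E_k$ is a union of at most $2^{sk}$ members of $\mathcal B_k$.*

For $\ast=H$, we have $\mathcal H^s(E)=0$. Merging a sequence of increasingly efficient covers gives sets $S_i$ and integers $k_i\ge1$ such that $\operatorname{diam}S_i\le2^{-k_i}$, $\sum_i2^{-sk_i}\le1$, and each point of $E$ lies in $S_i$ for infinitely many $i$. At most $2^{sk}$ indices satisfy $k_i=k$. Enlarge the corresponding $S_i$ to members of $\mathcal B_k$, and let $E_k$ be their union.

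For $\ast=P$, write $E=\bigcup_{i\ge1}S_i$ with $\overline{\dim}_BS_i<s$. For each $i$ there is $k_i$ such that, for all $k\ge k_i$, the set $S_i$ is covered by at most $2^{sk-i}$ members of $\mathcal B_k$. Let $E_k$ be the union of these covers over all $i$ with $k_i\le k$.

**The filtration.** For $t>0$, call $B\in\mathcal B_k$ *$t$-heavy* if $\mu(B)>2^{-tk}$. Let $T_k^t$ be the union of the $t$-heavy balls in $\mathcal B_k$. A maximal disjoint family of these balls has at most $2^{tk}$ members, and tripling their radii gives a cover of $T_k^t$. By (a), the Borel set $\operatorname{Lim}_\ast T_k^t$ has $\dim_\ast$ at most $t$. It is therefore $\mu$-null if $t<\dim_\ast\mu$.

Let $Z$ be the union of these null sets over $\ast\in\{H,P\}$ and rational $t\in(0,\dim_\ast\mu)$. Choose open sets $O_n\supset Z$ with $\mu(O_n)\le2^{-n^2}$. Let $\mathcal F_n$ be the algebra generated by $O_1,\dots,O_n$ and the balls of all $\mathcal B_k$ with $k<(n+1)^2$.

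**Thinness.** The empty set is thin, so let $E\ne\emptyset$ satisfy $\dim_\ast E<\dim_\ast\mu$. Choose rationals $s,t$ with $\dim_\ast E<s<t<\dim_\ast\mu$, and take $E_k$ from (b). Discard the $t$-heavy balls from those forming $E_k$, and let $V_k$ be the union of the rest. Then
$$E_k\setminus T_k^t\subset V_k\qquad\text{and}\qquad\mu(V_k)\le2^{-(t-s)k}.$$
Let $x\in E\setminus Z$.

- If $\ast=H$, then $x\in E_k$ for infinitely many $k$, and $x\notin T_k^t$ for all large $k$.
- If $\ast=P$, then $x\in E_k$ for all large $k$, and $x\notin T_k^t$ for infinitely many $k$.

In both cases $x\in V_k$ for infinitely many $k$. So every point of $E$ lies, for infinitely many $n$, in the open set
$$G_n=O_n\cup\bigcup_{n^2\le k<(n+1)^2}V_k\ \in\ \mathcal F_n .$$
Finally, $\mu(G_n)\le2^{-n^2}+(2n+1)2^{-(t-s)n^2}$, so $\sum_n2^{dn}\mu(G_n)<\infty$. ∎

This completes the proof of Theorem 1.

## 6. A remark and a consequence

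No geometric hypothesis on $K$ is needed because Lemma 2 allows the finite algebras $\mathcal F_n$ to be arbitrarily large. They can contain all the overlapping balls of $\mathcal B_k$ down to scale about $2^{-n^2}$, while the target is examined only at scale $2^{-n}$. The balls need not form a tree, and the loss $2^{dn}$ is negligible against the gain $2^{-(t-s)n^2}$.

Theorem 1 also extends the main consequence of Theorem A to all compact spaces.

**Corollary 5.** *Let $\ast\in\{H,P\}$ and let $K$ be a compact metric space with $\dim_\ast K>0$. For the prevalent $f\in C(K,\mathbb R^d)$ and every $s<\dim_\ast K$, there is a non-empty open set of points $y$ with $\dim_\ast f^{-1}(y)\ge s$.*

*Proof.* Let $0<s<\dim_\ast K$. If $\ast=H$, Howroyd's theorem [9] gives a compact subset of $K$ with positive and finite $s$-dimensional Hausdorff measure. If $\ast=P$, the theorem of Joyce and Preiss [11] gives one with positive and finite $s$-dimensional radius-based packing measure. The restriction of that measure to this subset is a continuous mass distribution $\mu$ with $\dim_\ast\mu\ge s$. Apply Theorem 1, and intersect the resulting prevalent sets over rational $s$. ∎

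In [3], the packing case is proved for non-exploding spaces (Corollary 4.16). The Hausdorff case (Theorem 4.18) is proved there using the theorem of Mendel and Naor on ultrametric subsets [13], which is no longer needed.

## References

1. R. Anttila, B. Bárány, A. Käenmäki, *Level sets of prevalent Hölder functions*, arXiv:2402.08520.
2. R. Balka, *Dimensions of graphs of prevalent continuous maps*, J. Fractal Geom. 3 (2016), 407–428.
3. R. Balka, U. B. Darji, M. Elekes, *Hausdorff and packing dimension of fibers and graphs of prevalent continuous maps*, Adv. Math. 293 (2016), 221–274; arXiv:1408.2176.
4. J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972), 255–260.
5. R. Dougherty, *Examples of non-shy sets*, Fund. Math. 144 (1994), 73–88.
6. J. M. Fraser, J. T. Hyde, *The Hausdorff dimension of graphs of prevalent continuous functions*, Real Anal. Exchange 37 (2011), 333–352.
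7. L. Galeati, M. Gubinelli, *Prevalence of $\rho$-irregularity and related properties*, arXiv:2004.00872.
8. D. Geman, J. Horowitz, *Occupation densities*, Ann. Probab. 8 (1980), 1–67.
9. J. D. Howroyd, *On dimension and on the existence of sets of finite positive Hausdorff measure*, Proc. London Math. Soc. 70 (1995), 581–604.
10. B. Hunt, T. Sauer, J. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bull. Amer. Math. Soc. 27 (1992), 217–238.
11. H. Joyce, D. Preiss, *On the existence of subsets of finite positive packing measure*, Mathematika 42 (1995), 15–24.
12. T. Keleti, A. Máthé, O. Zindulka, *Hausdorff dimension of metric spaces and Lipschitz maps onto cubes*, Int. Math. Res. Not. 2014, no. 2, 289–302.
13. M. Mendel, A. Naor, *Ultrametric subsets with large Hausdorff dimension*, Invent. Math. 192 (2013), 1–54.
14. S. Solecki, *On Haar null sets*, Fund. Math. 149 (1996), 205–210.
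15. O. Zindulka, *Mapping Borel sets onto balls and self-similar sets by Lipschitz and nearly Lipschitz maps*, arXiv:1802.08095.
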